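\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\S{\mathcal{S}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\N{\mathcal{N}}
\def\O{\mathcal{O}}
\def\Ker{\operatorname{Ker}}
\def\Im{\operatorname{Im}}
\def\sgn{\operatorname{sgn}}
\def\sym#1{\operatorname{\mathsf{Sym}}^2{#1}}
\def\wed#1{{\textstyle\bigwedge^2}{#1}}
\def\gen#1{\langle{#1}\rangle}
\def\tto{\longrightarrow}

\begin{document}

\title[The tensor square of the root lattice]{On the tensor square of \\ the root lattice $A_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{n-1}$ be the root lattice of the symmetric group $\S_n$. Lemire and
Lorenz proved that $A_{n-1}^{\otimes 2}$ is equivalent to $\wed{A_{n-1}}$ when
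$n$ is odd, and that it is quasi-permutation only when $n\le 3$. We give short
proofs of both statements. The first follows from an explicit splitting. The
second follows from the multiplicativity of the sign of a permutation, by an
argument that applies to prime and composite $n$ alike.
\end{abstract}

\maketitle

\section*{Introduction}

By work of Procesi and Formanek \cite{Fo}, the center of the generic division
algebra of degree $n\ge 3$ over a field $k$ is stably isomorphic to
$k(A_{n-1}^{\otimes 2})^{\S_n}$. Here $A_{n-1}$ consists of the vectors in $\Z^n$
with coordinate sum zero. Any faithful lattice equivalent to
$A_{n-1}^{\otimes 2}$, in the sense recalled in (\ref{equiv}), gives the same
field up to stable isomorphism. One would therefore like to find simple members
of this equivalence class. The subject of this note is the following theorem
from \cite{LL}.

\begin{thm}[Lemire and Lorenz]
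Let $n\ge 2$.
\begin{enumerate}
\item[\textnormal{(a)}] The $\S_n$-lattices $A_{n-1}^{\otimes 2}$ and
$\wed{A_{n-1}}$ are equivalent if and only if $n$ is odd or $n\le 4$.
\item[\textnormal{(b)}] $A_{n-1}^{\otimes 2}$ is quasi-permutation if and only if
$n\le 3$. For composite $n$, it is not even equivalent to a direct summand of a
quasi-permutation lattice.
\end{enumerate}
\end{thm}

Part (a) lies behind the parameter reduction for algebras of odd degree in
\cite{LRRS}, which in turn enters Belmans' recent rationality theorem in degree
$5$ \cite{Be}. Its main point is that $\sym{A_{n-1}}$ is stably permutation for
odd $n$. The proof in \cite{LL} first shows that this lattice is coflasque, by
examining the invariants of all subgroups modulo $2$. It then forms a pull-back
and obtains two splittings from the vanishing of extension groups. We start from
the same map as \cite{LL}, but replace all these steps by one formula for a
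section.

Part (b) was conjectured by Le Bruyn \cite{LeB}. In \cite{LL}, the prime case is
quoted from Bessenrodt and Le Bruyn \cite{BL}. The composite case is settled there
with a different tool, the group of cohomology classes that vanish on all cyclic
subgroups, which is computed for two families of subgroups of $\S_n$. Cortella and
Kunyavski\u{\i} \cite{CK} prove the companion result for norm tori by reducing to
three separate cases: primes (again quoted), squares, and $n=6$. See Florence
\cite{Fl} and Endo \cite{En} for later treatments of norm tori.

We use one obstruction for all $n$. To a fixed-point-free permutation $g$ of prime
order we attach a function $\chi$, with values $\pm1$, on the normalizer of
$\gen{g}$. If $A_{n-1}^{\otimes 2}$ is quasi-permutation, then a count of cycles
shows that $\chi$ is the sign of a permutation representation. But for $n\ge 4$
one sees directly that $\chi$ is not multiplicative.

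The action of the normalizer on the Tate group $\widehat H^0(\gen{g},\,.\,)$ is a
standard device, a form of the Brauer construction. The closest use of it that we
know is in \cite{RR}, where $g$ has order $5$ and eigenvalue multiplicities are
compared in order to show that a module is not stably permutation. We have not
seen the comparison of signs elsewhere. It is this comparison that handles
composite $n$, where the relevant eigenvalue is $1$ and gives no information.

Section \ref{background} recalls the general facts that we take for granted.
Section \ref{symmetric} proves the positive assertions of the Theorem and Section
\ref{parity} the negative ones. No result of \cite{LL} or \cite{BL} is used. The
Picard groups that \cite{LL} computes on the way to (b) are not needed, and we do
not discuss them.

\begin{notat}
$\G$ is a finite group and $\otimes=\otimes_{\Z}$. A \emph{form} on a lattice is a
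$\Z$-linear map to $\Z$. We let $\S_n$ permute the set $\Z/n\Z$. The corresponding
permutation lattice is $U_n=\bigoplus_{i\in\Z/n\Z}\Z u_i$, and $A_{n-1}$ is the
kernel of the map $U_n\to\Z$, $u_i\mapsto 1$.
\end{notat}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Permutation Lattices and Equivalence} \label{background}

\subsection{Equivalence} \label{equiv}
A $\G$-lattice is a \emph{permutation lattice} if $\G$ permutes one of its bases.
Direct summands of such lattices are \emph{permutation projective}. A lattice is
\emph{stably permutation} if its sum with some permutation lattice is a
permutation lattice. A lattice $L$ is \emph{flasque}, respectively
\emph{coflasque}, if $\widehat H^{-1}(\H,L)$, respectively $H^1(\H,L)$, vanishes
for every $\H\le\G$. By Shapiro's Lemma, permutation projective lattices have both
properties.

Two lattices are \emph{equivalent}, $M\sim M'$, if they embed in a common lattice
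so that both quotients are permutation lattices. This is an equivalence relation
\cite[Lemme 8]{CTS}, and it survives restriction to subgroups. One calls $M$
\emph{quasi-permutation} if $M\sim 0$, that is, if there is an exact sequence
\begin{equation}\label{E:res}
0\to M\tto P\tto Q\to 0
\end{equation}
with permutation lattices $P$ and $Q$. For example, suppose that $M$ is
\emph{monomial}: it has a basis $B$ such that $B\cup-B$ is $\G$-stable. Then
$b\mapsto[b]-[-b]$ embeds $M$ in $\Z[B\cup -B]$ with quotient
$\Z[(B\cup-B)/\pm]$; so $M\sim 0$.

\subsection{Direct summands} \label{summands}
This subsection is needed only for the last assertion of the Theorem. By
\cite[Lemmes 3, 5 and 8]{CTS}, every lattice $M$ embeds in a permutation lattice
with a flasque quotient $F_M$, and $F_M$ depends only on the equivalence class of
$M$, up to adding permutation lattices. If $M\sim M'$ and $M'\oplus M''\sim 0$,
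then $F_M\oplus F_{M''}$ is therefore stably permutation. Thus:
\begin{quote}
\emph{If $M$ is equivalent to a direct summand of a quasi-permutation lattice, then
there is a sequence \eqref{E:res} with $P$ permutation and $Q$ permutation
projective.}
\end{quote}

\subsection{Invariants modulo norms} \label{tate}
Let $\gen{g}$ be a normal subgroup of $\G$ of prime order $p$. For a $\G$-lattice
$L$, we write
$$
\overline{L}=\widehat H^0(\gen{g},L)=L^{\gen{g}}/(1+g+\dots+g^{p-1})L\ ;
$$
this is an $\F_p[\G]$-module. A $g$-invariant form on $L$ takes norms to multiples
of $p$, and so it induces a linear map $\overline{L}\to\F_p$. If $\G$ permutes a
basis of $L$, and $Y$ is the set of basis elements fixed by $g$, then
$\overline{L}=\F_p[Y]$. Indeed, the sums over the other $\gen{g}$-orbits are norms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Symmetric Square} \label{symmetric}

\subsection{Overview} \label{overview}
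We work in the generality of \cite[Proposition 3.4]{LL}. Let $X$ be a nonempty
finite $\G$-set, let $U=\Z[X]$, and let $A$ be the kernel of the augmentation
$\varepsilon:U\to\Z$, $x\mapsto 1$. The monomials $xx'$ form a basis of $\sym{U}$;
so $\sym{U}$ is a permutation lattice.

\begin{prop}
If $X$ contains a $\G$-orbit of odd length, then
$$
\sym{A}\oplus U\oplus\Z\cong\sym{U}\oplus\Z
\qquad\text{and}\qquad
\wed{A}\sim A^{\otimes 2}\ .
$$
For arbitrary $X$, the lattice $\sym{A}$ is coflasque.
\end{prop}

The proof is given in (\ref{splitting}), and the root lattice is treated in
(\ref{root}).

\subsection{Proof of Proposition \ref{overview}} \label{splitting}
As in \cite{LL}, consider the $\G$-map
$$
\partial:\sym{U}\tto U\ ,\qquad uu'\mapsto\varepsilon(u)u'+\varepsilon(u')u\ .
$$
Fix $x_0\in X$. Each element of $\sym{U}$ is uniquely a sum $q+ax_0+cx_0^2$ with
$q\in\sym{A}$, $a\in A$, $c\in\Z$, and $\partial$ sends it to $a+2cx_0$. Hence
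$\Ker\partial=\sym{A}$, and $\varepsilon$ is even on $\Im\partial$. For
$u=\sum c_xx\in U$ put $u^{[2]}=\sum c_xx^2$, so that $\partial u^{[2]}=2u$.

Let $v\in U$ be the sum of an orbit of length $2m+1$. For $x\in X$ we have
$\partial(xv-mx^2)=x+v$. Therefore the $\G$-map
$$
\Phi:\sym{U}\oplus\Z\tto U\ ,\qquad (q,c)\mapsto\partial q-cv\ ,
$$
has the equivariant section
$$
x\mapsto(xv-mx^2,\,1)\ .
$$
If $\Phi(q,c)=0$ then $c$ is even, as one sees by applying $\varepsilon$. Since the
invariant element $(v^{[2]},2)$ lies in $\Ker\Phi$, we get
$\Ker\Phi=\sym{A}\oplus\Z(v^{[2]},2)$. This proves the isomorphism.

The embedding $\wed{A}\to A^{\otimes 2}$,
$a\wedge a'\mapsto a\otimes a'-a'\otimes a$, has cokernel $\sym{A}$. Whenever $P$ and
$\sym{A}\oplus P$ are permutation lattices, both $\wed{A}$ and $A^{\otimes 2}$ thus
embed in $A^{\otimes 2}\oplus P$ with permutation quotients. In other words,
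\begin{equation}\label{E:implies}
\sym{A}\text{ stably permutation}\quad\Longrightarrow\quad\wed{A}\sim A^{\otimes 2}\ .
\end{equation}

It remains to check coflasqueness, which was not used above. For $\H\le\G$, the
group $H^1(\H,\sym{A})$ is the cokernel of
$\partial:(\sym{U})^{\H}\to(\Im\partial)^{\H}$. Any $u\in(\Im\partial)^{\H}$ is the
image of the invariant element
$\frac12\bigl(u^2+(1-\varepsilon(u))u^{[2]}\bigr)$. This element is integral because
$\varepsilon(u)$ is even and $u^2\equiv u^{[2]}\bmod 2$. \hfill$\square$

\subsection{The root lattice} \label{root}
For odd $n$, the Proposition gives $\wed{A_{n-1}}\sim A_{n-1}^{\otimes 2}$. The
other positive assertions of the Theorem concern small $n$.

\subsubsection{The cases $n=2,3$}
We have $A_1^{\otimes 2}\cong\Z\sim 0=\wed{A_1}$. The lattice $\wed{A_2}$ has rank
$1$ and so is monomial; hence $A_2^{\otimes 2}\sim\wed{A_2}\sim 0$.

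\subsubsection{The case $n=4$}
Here $\sym{A_3}$ is stably permutation, a fact due to Formanek \cite{Fo2}, and so
\eqref{E:implies} applies. To verify this fact, view the monomials $u_iu_j$
$(i\ne j)$ as the edges of the complete graph on four vertices. Forgetting the
coefficients of the $u_i^2$ identifies $\sym{A_3}=\Ker\partial$ with the lattice of
integer edge weights that have an even sum at each vertex. The four triangles $T_i$
and the three $4$-cycles $C_j$ span this lattice. Indeed, they represent all its
nonzero parity patterns, and twice an edge is the sum of the two triangles
containing it minus the $4$-cycle avoiding it. Since the rank is $6$, all relations
are multiples of $\sum T_i-\sum C_j$. This invariant element has augmentation
$4-3=1$, so it splits off the permutation lattice on the seven generators. That
lattice is therefore isomorphic to $\sym{A_3}\oplus\Z$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

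\section{A Parity Obstruction} \label{parity}

\subsection{Statement of results} \label{statement}
Put $M=A_{n-1}^{\otimes 2}$. It consists of the tensors
$\sum m_{ij}\,u_i\otimes u_j$ whose integer matrix $(m_{ij})$ has zero row and
column sums. Write $n=pd$ with $p$ prime, and let $g\in\S_n$ be the translation
$i\mapsto i+d$, of order $p$. Let $\N$ be the normalizer of $\gen{g}$ in $\S_n$, and
let $\O$ be the $\gen{g}$-orbit of $0$. The element
$$
z=\sum_{i\in\O}(u_{i+d}-u_i)\otimes u_i
$$
belongs to $M$ and is fixed by $g$. For $h\in\N$, define
$$
\chi(h)=\begin{cases}
+1&\text{if $p\nmid f(z)$ for some $\gen{g,h}$-invariant form $f$ on $M$,}\\
-1&\text{otherwise.}
\end{cases}
$$

\begin{prop}
Let $\gen{g}\le\G\le\N$. Then $\chi$ is a homomorphism on $\G$ in each of the
following cases:
\begin{enumerate}
\item[\textnormal{(i)}] $M$ is a quasi-permutation $\G$-lattice;
\item[\textnormal{(ii)}] $\G$ is a $p$-group and $M$ is equivalent to a direct
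summand of a quasi-permutation $\G$-lattice.
\end{enumerate}
\end{prop}

We compute some values of $\chi$ in (\ref{values}) and prove the Proposition in
(\ref{signs}). The negative assertions of the Theorem follow in (\ref{lebruyn}) and
(\ref{even}).

\subsection{Some values of $\chi$} \label{values}
Call $\varphi:\Z/n\Z\to\Q/\Z$ an \emph{angle function} if
$\varphi(i+d)=\varphi(i)+1/p$ for all $i$; an example is $\varphi(i)=i/n$. Let
$f_\varphi(u_i\otimes u_j)$ be the representative of $\varphi(i)-\varphi(j)$ in
$[0,1)$, and extend linearly. Because row and column sums vanish, $f_\varphi$ is
integer-valued on $M$; it is a winding number. It is $g$-invariant, and
$f_\varphi(z)=1$. In particular, the class $\overline{z}$ of $z$ in
$\overline{M}=\widehat H^0(\gen{g},M)$ is nonzero.

Since $g$ has no fixed points, the two middle terms of the exact sequence
$$
0\to M\tto A_{n-1}\otimes U_n\tto U_n\tto\Z\to 0
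$$
are free over $\Z[\gen{g}]$. Hence
$\widehat H^r(\gen{g},M)\cong\widehat H^{r-2}(\gen{g},\Z)$ for all $r$, and so
\begin{equation}\label{E:line}
\overline{M}=\F_p\,\overline{z}\qquad\text{and}\qquad H^1(\gen{g},M)=0\ .
\end{equation}

\begin{lem}
Let $h\in\N$.
\begin{enumerate}
\item[\textnormal{(i)}] If $\varphi\circ h-\varphi$ is constant for some angle
function $\varphi$, then $\chi(h)=1$.
\item[\textnormal{(ii)}] If $h$ agrees with $g$ on $\O$ and has a fixed point, then
$\chi(h)=-1$.
\item[\textnormal{(iii)}] If $n=p$ and $h(i)=ai$ with $1<a<p$, then $\chi(h)=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The form $f_\varphi$ is $h$-invariant.

(ii) If $h$ fixes $j$, then
$z=\sum_{r=0}^{p-1}h^r\bigl((u_d-u_0)\otimes(u_0-u_j)\bigr)$. So $p\mid f(z)$ for every
$h$-invariant form $f$ on $M$.

(iii) For $\varphi(i)=i/p$ we have $f_\varphi(hz)=a$, and so
$h\overline{z}=a\overline{z}$ by \eqref{E:line}. A $\gen{g,h}$-invariant form $f$
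therefore satisfies $f(z)=f(hz)\equiv af(z)\bmod p$, whence $p\mid f(z)$.
\end{proof}

\subsection{Proof of Proposition \ref{statement}} \label{signs}
(i) Take a sequence $0\to M\to P\to Q\to 0$ as in \eqref{E:res}. By (\ref{tate}), we
have $\overline{P}=\F_p[Y]$ and $\overline{Q}=\F_p[Y']$ for $\G$-sets $Y$ and $Y'$.
Since $\widehat H^{-1}(\gen{g},Q)=0$, the cohomology sequence and \eqref{E:line}
give an exact sequence of $\F_p[\G]$-modules
$$
0\to\F_p\,\overline{z}\tto\F_p[Y]\tto\F_p[Y']\to 0\ .
$$
In particular, $|Y|=|Y'|+1$.

Fix $h\in\G$ and put $\H=\gen{g,h}$. Every $\H$-invariant form on $M$ extends to one
on $P$, because $H^1(\H,\operatorname{Hom}(Q,\Z))=0$. The $\H$-invariant forms on
$P$ induce exactly the $h$-invariant linear maps $\F_p[Y]\to\F_p$: given such a map,
lift its values on $Y$ to $\{0,\dots,p-1\}$ and send the other basis elements of $P$
to $0$. Thus $\chi(h)=1$ if and only if some $h$-invariant linear map
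$\F_p[Y]\to\F_p$ is nonzero on $\overline{z}$.

Let $c$ and $c'$ be the numbers of $\gen{h}$-orbits on $Y$ and $Y'$. The
$h$-invariant linear maps on $\F_p[Y]$ form a space of dimension $c$. Those that kill
$\overline{z}$ are the $h$-invariant linear maps on $\F_p[Y']$, a space of dimension
$c'$. So $c-c'=1$ if $\chi(h)=1$, and $c-c'=0$ if $\chi(h)=-1$. In both cases,
$$
\chi(h)=(-1)^{|Y|-c}\,(-1)^{|Y'|-c'}=\sgn(h|_Y)\,\sgn(h|_{Y'})\ ,
$$
and the right-hand side is multiplicative in $h$.

(ii) Use the sequence provided by (\ref{summands}), in which $Q$ is only permutation
projective. The two cohomology groups involving $Q$ still vanish, and $\overline{Q}$
is a direct summand of a permutation $\F_p[\G]$-module. Since $\G$ is a $p$-group,
every nonzero $\F_p[\G]$-module has nonzero invariants; so transitive permutation
modules are indecomposable. By the Krull--Schmidt Theorem,
$\overline{Q}\cong\F_p[Y']$ for some $\G$-set $Y'$, and the proof of (i) applies
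unchanged. \hfill$\square$

\subsection{Le Bruyn's conjecture} \label{lebruyn}
We now prove the negative assertions in part (b) of the Theorem. To see that $M$ is
not quasi-permutation for $n\ge 4$, it suffices by Proposition \ref{statement}(i) to
show that $\chi$ is not a homomorphism on $\N$.

If $n=p\ge 5$, then $i\mapsto 4i$ is a square in $\N$, yet $\chi$ takes the value
$-1$ on it by Lemma \ref{values}(iii).

If $n$ is composite, let $p$ be any prime divisor; so $d\ge 2$. The permutations
\begin{align*}
t&=(0,1,\dots,n-1)\ ,\\
s&=(0,\dots,d-1)(d,\dots,2d-1)\cdots(n-d,\dots,n-1)\ ,\\
\sigma&=(0,d,\dots,n-d)
\end{align*}
commute with $g$ and satisfy $t=\sigma\circ s$. Lemma \ref{values}(i), with the angle
functions $i/n$ and $\lfloor i/d\rfloor/p$ respectively, gives $\chi(t)=\chi(s)=1$.
But $\chi(\sigma)=-1$ by Lemma \ref{values}(ii).

For the assertion about direct summands, Proposition \ref{statement}(ii) requires
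$\chi$ to fail to be multiplicative on a $p$-group containing $g$. If the composite
number $n$ has an odd prime divisor $p$, take $\gen{g,\sigma}$: it has odd order,
and $\chi(\sigma)=-1$. If $n$ is a power of $2$, take $\gen{s,t}$, which contains
$\sigma$ and $g=t^d$. It permutes the $d$ two-element orbits of $g$ through a cyclic
group of order $d$, and so it is a $2$-group. \hfill$\square$

\subsection{The exterior square for even $n\ge 6$} \label{even}
To finish part (a), we exhibit a subgroup $\G\le\S_n$ for which $\wed{A_{n-1}}$ is
quasi-permutation and $M$ is not. Let $p=2$, so that $d\ge 3$, and put
$\G=\gen{g,\sigma,\tau}$ with $\sigma=(0,d)$ and $\tau=(1,d+1)$. By Lemma
\ref{values}, $\chi$ is $-1$ on each of $\sigma$, $\sigma\tau$ and $g\tau$, while it
is $1$ on their product $g$. Hence $M$ is not a quasi-permutation $\G$-lattice.

For the exterior square, we use the same map and sublattices as
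\cite[Lemma 4.5]{LL}. The map $\wed{U_n}\to A_{n-1}$, $u_i\wedge u_j\mapsto u_i-u_j$,
is onto with kernel $\wed{A_{n-1}}$, as the decomposition
$\wed{U_n}=\wed{A_{n-1}}\oplus(A_{n-1}\wedge u_0)$ shows. It carries the
$\G$-sublattice $\Z(u_0\wedge u_d)$ isomorphically onto $\Z(u_0-u_d)$. So we have an
exact sequence of $\G$-lattices
$$
0\to\wed{A_{n-1}}\tto\wed{U_n}/\Z(u_0\wedge u_d)\tto A_{n-1}/\Z(u_0-u_d)\to 0\ .
$$
The classes of $u_i-u_0$ $(i\ne 0,d)$ form a basis of the last term that is permuted
by $\G$. Thus $\wed{A_{n-1}}$ is equivalent to the middle term, which is monomial and
hence quasi-permutation. The Theorem is now proved in full. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{LRRS}

\bibitem[Be]{Be} P. Belmans, \emph{The generic division algebra of degree 5 has
rational center}, preprint (2026), arXiv:2612.01836.

\bibitem[BL]{BL} C. Bessenrodt and L. Le Bruyn, \emph{Stable rationality of certain
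$\mathrm{PGL}_n$-quotients}, Invent. Math. \textbf{104} (1991), 179--199.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La
$R$-\'equivalence sur les tores}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10}
(1977), 175--229.

\bibitem[CK]{CK} A. Cortella and B. Kunyavski\u{\i}, \emph{On a conjecture of Le
Bruyn}, arXiv:math/9803103; see also \emph{Rationality problem for generic tori in
simple groups}, J. Algebra \textbf{225} (2000), 771--793.

\bibitem[En]{En} S. Endo, \emph{The rationality problem for norm one tori}, Nagoya
Math. J. \textbf{202} (2011), 83--106.

\bibitem[Fl]{Fl} M. Florence, \emph{Non rationality of some norm one tori}, preprint
(2006).

\bibitem[Fo1]{Fo} E. Formanek, \emph{The center of the ring of $3\times 3$ generic
matrices}, Linear and Multilinear Algebra \textbf{7} (1979), 203--212.

\bibitem[Fo2]{Fo2} E. Formanek, \emph{The center of the ring of $4\times 4$ generic
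matrices}, J. Algebra \textbf{62} (1980), 304--319.

\bibitem[LeB]{LeB} L. Le Bruyn, \emph{Centers of generic division algebras, the
rationality problem 1965--1990}, Israel J. Math. \textbf{76} (1991), 97--111.

\bibitem[LL]{LL} N. Lemire and M. Lorenz, \emph{On certain lattices associated with
generic division algebras}, J. Group Theory \textbf{3} (2000), 385--405; numbering as
in arXiv:math/9907168.

\bibitem[LRRS]{LRRS} M. Lorenz, Z. Reichstein, L. H. Rowen and D. J. Saltman,
\emph{Fields of definition for division algebras}, J. London Math. Soc. (2)
\textbf{68} (2003), 651--670.

\bibitem[RR]{RR} \emph{Retract rational complex varieties that are not stably
rational}, preprint (2026), arXiv:2612.20331.

\end{thebibliography}

\end{document}
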